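\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{tab}[equation]{Table}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ssp}{stablespan}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sq}{Sq}
\newcommand{\nbar}{{\overline n}}
\newcommand{\cbar}{{\overline c}}
\newcommand{\zbar}{{\overline z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\DD}{{\mathcal D}}

\begin{document}
\title{Vector fields on projective product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\nbar$ be the quotient of $S^{n_1}\times\cdots\times S^{n_r}$ by the
simultaneous antipodal map, with some $n_i$ odd. We prove that the span of
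$P_\nbar$ equals its stable span unless $r=2$ and the smaller $n_i$ is even.
For the remaining spaces $P_{(\ell,m)}$, we prove that this equality almost
always fails. The stable span is at least $m$, whereas the span is
$\ell+O(\log^2m)$ for almost all pairs, and for each $\ell$ the two agree for
only finitely many $m$. We find the span of $P_{(\ell,m)}$ exactly in many cases.
We also show that it can be far from the numbers given by the sectioning problem
for multiples of the Hopf bundle over both $P^\ell$ and $P^m$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
For $\nbar=(n_1,\ldots,n_r)$ with $1\le n_1\le\cdots\le n_r$, the projective
product space $P_\nbar$ is the orbit space of
$S^{n_1}\times\cdots\times S^{n_r}$ under the involution which is antipodal on
every factor. Its dimension is $|\nbar|=\sum n_i$. We write $\xi$ for the line
bundle of this double cover, and $\xi_n$ when the base is the real projective
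space $P^n$. The span of a vector bundle is the largest number of everywhere
independent sections that it admits. For a manifold $M$ with tangent bundle
$\tau$, put $\spa(M)=\spa(\tau)$ and $\ssp(M)=\spa(\tau\oplus\eps)-1$, where
$\eps$ is a trivial line bundle.

Davis, who introduced these spaces, proved in \cite[Thm 3.9]{Dav} that
\begin{equation}\label{davis}
\ssp(P_\nbar)=\spa((|\nbar|+r)\xi_{n_1})-r,
\end{equation}
and that $\spa(P_\nbar)=0$ exactly when all $n_i$ are even. When some $n_i$ is
odd, he deduced from theorems of Koschorke \cite[\S20]{Kos} that span and stable
span agree if $|\nbar|$ is even, or if $|\nbar|\equiv3\pmod 8$ and
$r\equiv1\pmod4$. He also found the parallelizable $P_\nbar$, and left the other
odd-dimensional cases open. Bounds for the span of related manifolds appear in
\cite{SZ}.

Call $\nbar$ \emph{exceptional} if $\nbar=(\ell,m)$ with $\ell$ even and $m$ odd,
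so that $2\le\ell<m$. In Section \ref{tansec}, we prove that $\spa(P_\nbar)$ is
given by (\ref{davis}) whenever some $n_i$ is odd and $\nbar$ is not exceptional
(Theorem \ref{main}). The rest of the paper treats the exceptional spaces, whose
stable span is at least $m$ and whose span is at least $\ell$. In Section
\ref{upsec}, we bound the span from above by means of Steenrod squares (Theorem
\ref{sqthm}), $K$-theory (Theorem \ref{Kthm}), and complex cobordism (Theorem
\ref{MUthm}). In Section \ref{lowsec}, we construct vector fields from
orientations with coefficients in a Moore spectrum (Theorem \ref{lowthm}).

In Section \ref{numsec}, we show that span equals stable span for only
$O(x\log^2x)$ of the roughly $x^2/8$ exceptional pairs with $m\le x$, and for only
finitely many with a given $\ell$ (Corollary \ref{rare}). We compute the span in
many cases (Corollary \ref{exact}) and estimate its growth in $m$ (Corollary
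\ref{growth}). Corollary \ref{example} shows that replacing $n_1$ by $n_2$ does
not turn (\ref{davis}) into a formula for the span, even approximately. We do not
obtain the exact span of every exceptional space; what remains is listed at the
end.

\section{The tangent bundle of $P_\nbar$ and a destabilization}\label{tansec}

We use the standard fact that a bundle of rank $d$ over a complex of dimension
$d'<d$ has span at least $d-d'$, and that adding $\eps$ to it raises its span by
exactly one. The next proof adapts the exchange of trivial summands used by
Staples \cite{St} for products of spheres. A similar destabilization is applied to
projective Stiefel manifolds in \cite[\S2]{BKZ}.

\begin{thm}\label{main}
If some $n_i$ is odd and $\nbar$ is not exceptional, then
$$\spa(P_\nbar)=\ssp(P_\nbar)=\spa((|\nbar|+r)\xi_{n_1})-r.$$
Moreover, $\tau(P_\nbar)$ is the pullback of
$r\tau(P^{n_1})\oplus(|\nbar|-rn_1)\xi_{n_1}$ under the projection to $P^{n_1}$.
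\end{thm}
\begin{proof}
For $r=1$, this is \cite[Cor 1.10]{JT}, so let $r\ge2$. Let $T_i$ be the pullback
to $P_\nbar$ of $\tau(P^{n_i})$, and let $U_i=T_1\oplus(n_i-n_1)\xi$. Then
$\tau(P_\nbar)=\bigoplus T_i$, and
$$T_i\oplus\eps\approx(n_i+1)\xi\approx U_i\oplus\eps.$$
Hence $T_i\oplus\theta\approx U_i\oplus\theta$ whenever $\theta$ has a nowhere
zero section.

Let $s$ be the least index with $n_s$ odd. Since $T_s$ has a nowhere zero section,
we may exchange the other summands one at a time, obtaining
$\tau(P_\nbar)\approx T_s\oplus\bigoplus_{i\ne s}U_i$. If $s=1$, then $T_s=U_s$.
If $s>1$, then $r\ge3$, since $\nbar$ is not exceptional. In that case
$\bigoplus_{i\ne s}U_i$ is pulled back from a bundle over $P^{n_1}$ of rank
greater than $n_1$. It therefore has a nowhere zero section, and $T_s$ can be
exchanged too.

Thus $\tau(P_\nbar)\approx\bigoplus U_i$, which is the asserted pullback. The
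bundle over $P^{n_1}$ has rank $|\nbar|>n_1$, and adding $r\eps$ to it gives
$(|\nbar|+r)\xi_{n_1}$. So its span is (\ref{davis}), and
$\spa(P_\nbar)\ge\ssp(P_\nbar)$. The opposite inequality always holds.
\end{proof}

From now on, $(\ell,m)$ is exceptional, and
$$M=P_{(\ell,m)},\qquad n=\dim M=\ell+m,\qquad N=\ell+m+2.$$
Note that $n$ and $N$ are odd. We write $\nu$ for the 2-adic valuation and $\rho$
for the Hurwitz--Radon function. Thus $P^{i-1}$ has $\rho(i)-1$ independent vector
fields, and $i\xi_k$ is trivial for $k<\rho(i)$.

\begin{prop}\label{easy}
We have $\ssp(M)=\spa(N\xi_\ell)-2\ge m$. Also
$$\spa(M)\ge\spa(N\xi_m)-2\ge\ell\quad\text{and}\quad\spa(M)\ge\rho(m+1)-1.$$
\end{prop}
\begin{proof}
The first statement is (\ref{davis}), and the last comes from the summand $T_2$.
Write $\tau(P^m)=\theta\oplus\eps$. Since $T_1\oplus\eps\approx(\ell+1)\xi$, the
bundle $\tau(M)$ is pulled back from $(\ell+1)\xi_m\oplus\theta$. This has rank
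greater than $m$, and adding $2\eps$ to it gives $N\xi_m$.
\end{proof}

We regard $M$ as the sphere bundle $\pi:S((m+1)\xi_\ell)\to P^\ell$, and put
$$F=\tau(P^\ell)\oplus(m+1)\xi_\ell.$$
Then $F\oplus\eps\approx N\xi_\ell$. Also $\pi^*F=\tau(M)\oplus\eps$, where $\eps$
is spanned by the tautological section $u$ of $\pi^*(m+1)\xi_\ell$. The following
result, proved by the method of James and Thomas \cite{JT}, shows that the last
assertion of Theorem \ref{main} really fails for $M$.

\begin{prop}\label{notpull}
If $m\ge\ell+8$, then $\tau(M)$ is not pulled back from $P^\ell$. In particular,
$\spa(M)<n-1$.
\end{prop}
\begin{proof}
Suppose that $\tau(M)\approx\pi^*E$. Restriction along a section of $\pi$ gives
$F\approx E\oplus\eps$. Hence there are a unit section $s$ of $F$ and an
automorphism of $\pi^*F$ carrying $\pi^*s$ to $u$. We may assume that the
$\tau(P^\ell)$-component of $s$ is transverse to zero. It then has an odd number
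of zeros, since $\chi(P^\ell)=1$.

The automorphism clutches a bundle $\widetilde F$ over $S^1\times M$, with the
section $(1-x)\pi^*s+xu$, $0\le x\le1$. This section vanishes when $x=\frac12$ and
$u=-\pi^*s$. That happens once, and transversely, over each of the zeros just
mentioned. So $w_{n+1}(\widetilde F)\ne0$.

On the other hand, $\widetilde F-\pi^*F$ comes from
$KO^{-1}(M)=KO^{-1}(P^\ell)\oplus\widetilde{KO}{}^{-1}(M/P^\ell)$. The space
$M/P^\ell$ is the Thom space of an $m$-plane bundle over $P^\ell$, so it is an
$(m-\ell)$-fold suspension. By \cite{AH}, every bundle over a 9-fold suspension of
a finite complex has total Stiefel--Whitney class $1$. Therefore $w(\widetilde F)$
is pulled back from $S^1\times P^\ell$, a contradiction.

Finally, $\spa(M)\ge n-1$ would give $\tau(M)\approx\xi\oplus(n-1)\eps$, which is
a pullback.
\end{proof}

\section{Obstructions to vector fields on $P_{(\ell,m)}$}\label{upsec}

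We use twisted stable cohomotopy, for which see \cite{Cr}. If $\theta$ is a
virtual bundle over $B$, let $\omega^i(B;\theta)$ be the $i$th stable cohomotopy
group of the Thom spectrum of $-\theta$. Its elements are fiberwise stable maps
from $S^0$ to $\Sigma^iS^\theta$. An element $c$ has a mod 2 Hurewicz image
$\cbar\in H^{i+\dim\theta}(B;\bz/2)$, which satisfies
$\sq\cbar=w(\theta)\cbar$. A vector bundle $\theta$ has an Euler class
$e(\theta)\in\omega^0(B;\theta)$, given by its zero section. We omit pullbacks from
the notation, and denote tensor products of bundles by juxtaposition.

Over $P^k\times P^\ell$, let $\lambda$ and $\xi$ be the Hopf bundles of the two
factors. Put $t=w_1(\lambda)$, $y=w_1(\xi)$, and
$$\Theta=\lambda F-(m+1)\xi=N\lambda\xi-\lambda-(m+1)\xi.$$
Suppose that $M$ has orthonormal vector fields $v_1,\ldots,v_k$. The expression
$x_0u+\sum x_iv_i$ is odd in $x\in S^k$, so it defines a fiberwise map
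$f:S((m+1)\xi)\to S(\lambda F)$ over $P^k\times P^\ell$. Its radial extension, also
called $f$, represents a class
\begin{equation}\label{class}
c\in\omega^0(P^k\times P^\ell;\Theta)\quad\text{with}\quad
\cbar\equiv y^\ell\pmod t.
\end{equation}
The congruence holds because $f$ is the inclusion over $x=(1,0,\ldots,0)$, so that
$c$ restricts there to $e(\tau(P^\ell))$. All our upper bounds come from this
class.

\begin{thm}\label{sqthm}
Let $j$ be the least integer $\ge\ell+2$ for which $\binom Nj$ is odd. Then
$\spa(M)\le j-1$. If $j$ is not a power of $2$, then $\spa(M)\le j-2$.
\end{thm}
\begin{proof}
Given $k$ fields, consider $h=ty^{m+1}\cbar$, an element of degree $N$ in
$\bz/2[t,y]/(t^{k+2},y^N)$. Since
$w(\Theta)=(1+t+y)^N(1+t)^{-1}(1+y)^{-m-1}$, we have $\sq h=(1+t+y)^Nh$. The
element $(t+y)^N$ satisfies the same equation, and hence so does $g=h+(t+y)^N$.
Both $h$ and $(t+y)^N$ are congruent to $ty^{N-1}$ mod $t^2$. If $g\ne0$, it
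follows that
$$g=t^iy^{N-i}+b\,t^{i+1}y^{N-i-1}+\cdots\quad\text{with}\quad2\le i\le k+1<N.$$
The coefficients of $t^i$ in the equation give $(1+y)^i\equiv1$ mod $y^i$. So $i$
is a power of 2. If $i\le k$, the coefficients of $t^{i+1}$ give
$$b\equiv b(1+y)^{i+1}+y(1+y)^i\pmod{y^{i+1}}.$$
The coefficient of $y$ here says that $b=1$, and that of $y^i$ says that $b=0$.

Thus either $g=0$, or $g=t^{k+1}y^{N-k-1}$ and $k+1$ is a power of 2. But $h$ has
no term $t^iy^{N-i}$ with $i\ge\ell+2$. So $j\le k+1$ is possible only if $j=k+1$
and this is a power of 2.
\end{proof}

The proof also shows that
\begin{equation}\label{cbar}
\cbar=\sum_{i=0}^\ell\binom N{i+1}t^iy^{\ell-i}\quad\text{if }k\ge\ell+1.
\end{equation}
We combine this with Adams operations, as was done for $\spa(i\xi_k)$ in
\cite{thesis}.

\begin{thm}\label{Kthm}
If $\binom N{\ell+1}$ is odd, then $\spa(M)\le\ell+2\nu(m+1)+1$.
\end{thm}
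\begin{proof}
Suppose that there are $k\ge\ell+1$ fields, and restrict $c$ to
$P^k\times\{\text{point}\}$. There $\Theta=(N-1)\lambda-(m+1)\eps$ is a difference
of complex bundles, and $\cbar=t^\ell$ by (\ref{cbar}). The image of $c$ in
$MU^\ell(P^k)$ is therefore $\sum_{i\ge\ell/2}a_iX^i$, where $X$ is the Euler
class of the complexification of $\lambda$ and $a_{\ell/2}$ is an odd integer.

The group $\widetilde K(P^k)$ is cyclic of order $2^{[k/2]}$, generated by
$1-\lambda$, and $(1-\lambda)^2=2(1-\lambda)$. So the image $\sigma$ of $c$ in
$K$-theory is an odd multiple of $2^{\ell/2-1}(1-\lambda)$, and has order
$2^{[k/2]-\ell/2+1}$.

Now $\psi^3$ fixes $\sigma$, and multiplies the Thom classes of $(N-1)\lambda$ and
$(m+1)\eps$ by $(2+\lambda)^{(N-1)/2}$ and $3^{(m+1)/2}$, respectively. Since
$(2+\lambda)\sigma=\sigma$, naturality gives $\sigma=3^{(m+1)/2}\sigma$. As
$\nu(3^{(m+1)/2}-1)\le\nu(m+1)+1$, we obtain $[k/2]\le\ell/2+\nu(m+1)$.
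\end{proof}

Cobordism Euler classes were applied to products of two projective spaces by Astey
\cite{Ast} and Davis \cite{Annals}. We need three factors. The Dickson invariants
which arise for several factors are studied in \cite{Dickson}; we reach the one we
need through a theorem of Drinfeld \cite[Prop 4.3]{Dr} on level structures.

For level 2 and height 3, that theorem provides a complete regular local ring
$(\DD,\mm)$ with residue field $\overline{\mathbb F}_2$, a regular system of
parameters $X,Y,Z$, and a formal group law over $\DD$ with the following property.
The series $[2](T)$ is a unit multiple of $\prod(T-p)$, where $p$ runs over the
formal sums of the eight subsets of $\{X,Y,Z\}$. Comparing coefficients of $T$, we
see that $2\in\mm^7$, and that its leading form in
$\operatorname{gr}\DD=\overline{\mathbb F}_2[X,Y,Z]$ is a nonzero scalar times
\begin{equation}\label{Delta}
\begin{split}
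\Delta&=XYZ(X+Y)(X+Z)(Y+Z)(X+Y+Z)\\
&\equiv YX^2Z^2(X+Z)^2\pmod{Y^2}.
\end{split}
\end{equation}
Powers of $X$, $Y$, and $Z$ form a regular sequence in $\operatorname{gr}\DD$. So
if an element of $\DD$ lies in the ideal generated by three such powers, its
leading form lies in the corresponding ideal of $\operatorname{gr}\DD$.

\begin{lem}\label{relation}
Let $J=(N+1)/2$ and $L=(\ell+2)/2$. Suppose that $K>L$ and $\spa(M)\ge2K-1$. Then
$\binom Ji$ is even for $L<i<K$, and there is $z\in\mm^L$, with class
$\zbar=\sum_{i=1}^L\binom JiX^iY^{L-i}$ in $\mm^L/\mm^{L+1}$, such that
$$z\,(X-Z)^J\in(X^K,Y^L,Z^{J-L}).$$
\end{lem}
\begin{proof}
Let $k=2K-1$. By Theorem \ref{sqthm}, $\binom Ni$ is even for $\ell+2\le i\le k$.
The first claim follows, since
$\binom Ji\equiv\binom N{2i}+\binom N{2i-1}$ mod 2.

We next use the squaring construction of \cite{Cr}. Write $A=(m+1)\xi$ and
$A'=\lambda F$. Let $\zeta$ be the Hopf bundle over a third factor $P^m$, and let
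$\eta=\zeta\xi$. In the formula
$$(v,w)\mapsto\tfrac12\bigl(f(v+w)+f(v-w),\ f(v+w)-f(v-w)\bigr),$$
the first component is even in $w$ and the second is odd. It therefore defines a
proper fiberwise map $A\oplus\eta A\to A'\oplus\eta A'$ over
$P^k\times P^\ell\times P^m$, which extends $f:A\to A'$. Since
$\eta A=(m+1)\zeta$ has a nowhere zero section, the inclusion
$S^A\to S^{A\oplus\eta A}$ is fiberwise nullhomotopic. Hence
$c\cdot e(\eta A')=0$. As $\eta A'\oplus\eta\lambda\approx N\zeta\lambda$, this
implies that
\begin{equation}\label{ze}
z\cdot e(\zeta\lambda)^{N+1}=0,\quad\text{where}\quad
z=c\,e(\lambda)\,e(\lambda\xi).
\end{equation}

The class $z$ is twisted by $(N+1)\lambda\xi-(m+1)\xi$, a difference of complex
bundles. It thus yields a class $z\in MU^{2L}(P^k\times P^\ell)$. By (\ref{cbar})
and the evenness of $\binom N{\ell+2}$, its mod 2 reduction is
\begin{equation}\label{zred}
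t(t+y)\cbar=\sum_{i=1}^L\binom Jit^{2i}y^{2L-2i}.
\end{equation}
Let $X,Y,Z\in MU^2$ be the Euler classes of the complexifications of
$\lambda,\xi,\zeta$. Then (\ref{ze}) says that $z$ annihilates the $J$th power of
the formal sum of $X$ and $Z$.

For a finite complex $B$, the Gysin sequence of the circle bundle
$B\times P^{2K-1}\to B\times\mathbb CP^{K-1}$ embeds $MU^*(B)[X]/(X^K,[2](X))$ in
$MU^*(B\times P^{2K-1})$. If $MU^*(B)$ is concentrated in even degrees, the image
is the whole even part. We apply this to $MU^*(P^\ell)=MU^*[Y]/(Y^L,[2](Y))$, and
then apply the embedding to the factor $P^m=P^{2(J-L)-1}$. The even part of a
graded $MU^*$-module is a direct summand, so our relation already holds in
$$MU^*[X,Y,Z]/\bigl(X^K,Y^L,Z^{J-L},[2](X),[2](Y),[2](Z)\bigr).$$

By Quillen's theorem, the formal group law over $\DD$ gives a homomorphism from
this ring to $\DD/(X^K,Y^L,Z^{J-L})$. In $\DD$ we have $[2](Z)=0$, so the formal
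sum of $X$ and $Z$ is their formal difference, a unit multiple of $X-Z$. For degree
reasons, $z$ is a combination of monomials $X^iY^{i'}$ with $i'<L$ and $i+i'\ge L$.
The coefficients of those with $i+i'=L$ are integers, whose parities are given by
(\ref{zred}).
\end{proof}

\begin{thm}\label{MUthm}
\begin{enumerate}
\item If the distance from $N+1$ to every multiple of $2^h$ exceeds $4\log_2N$,
then $\spa(M)<\ell+2^{h+2}$.
\item Let $d$ be odd with $3\le d\le\ell+1$, and let $a=\nu(N-d)$. If
$1\le q\le(d-1)/2$ and $2^{a-q}>\ell+2+8q$, then $\spa(M)\le2^{a-q}+d+4q+1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $W=2^{h-1}$, and let $D$ be the remainder of $J$ mod $W$. By hypothesis,
both $D$ and $W-D$ exceed $2\log_2N$. Put $J'=J+W-D$, a multiple of $W$. Let $i_0$
be the least multiple of $W$ with $i_0\ge L+2W-D$, and let $K=i_0+W$. Then
$2K-1<\ell+8W$, so it suffices to contradict $\spa(M)\ge2K-1$.

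Assume this inequality. It gives $K<J$, because $n=2J-3$, and so $J'\le N$. Thus
$q=\nu\binom{J'}{i_0}$ is at most $\log_2N$. For $0<s<W$, we have
$$\binom{J'}{i_0+s}=\binom{J'}{i_0}\cdot\frac{J'-i_0}{i_0+s}
\prod_{p=1}^{s-1}\frac{J'-i_0-p}{i_0+p}.$$
Each factor of the final product has valuation 0, and
$\nu(J'-i_0)>\nu(i_0+s)$. So $\nu\binom{J'}{i_0+s}>q$. By symmetry,
$\nu\binom{J'}{i_0-s}>q$.

Since $J'\ge J$ and $J'-i_0+W\le J-L$, Lemma \ref{relation} places $z(X-Z)^{J'}$
in the ideal $(X^{i_0+W},Y^L,Z^{J'-i_0+W})$. The terms $X^iZ^{J'-i}$ with
$|i-i_0|\ge W$ lie in this ideal, and may be dropped. Among the others, the term
with $i=i_0$ alone has the least $\mm$-adic order. Passing to leading forms gives
\begin{equation}\label{lead}
\zbar\,\Delta^q\in(X^W,Y^L,Z^W).
\end{equation}

Now $\binom Ji\equiv\binom Di$ mod 2 for $i<W$. In particular $\binom JD$ is odd,
so $D\le L$ by Lemma \ref{relation}. Modulo $X^W$, the term of $\zbar$ with least
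$Y$-degree is therefore $X^DY^{L-D}$. We have $q<D$, $D+2q<W$, and $4q<W$. By
(\ref{Delta}), the monomial $X^{D+2q}Y^{L-D+q}Z^{4q}$ occurs in $\zbar\Delta^q$,
and it is not in the ideal of (\ref{lead}). This is a contradiction.

(2) Put $D=(d+1)/2$, $Q=2^{a-q-1}$, and $K=Q+D+2q+1$. The hypotheses say that
$q<D\le L$ and $Q>L+4q$. Hence $L<K\le2Q$. Again we must contradict
$\spa(M)\ge2K-1$.

Write $(X-Z)^J=(X-Z)^D(X-Z)^{J-D}$, and expand the second factor modulo
$(X^K,Z^{J-L})$. The term $Z^{J-D}$ drops out. For $0<i<K$, we have
$\nu\binom{J-D}i=a-1-\nu(i)\ge q$, with equality only for $i=Q$. Thus Lemma
\ref{relation} gives
$$\zbar\,\Delta^q(X+Z)^DX^QZ^{J-D-Q}\in(X^K,Y^L,Z^{J-L}).$$
Since $J\equiv D$ mod $2^{a-1}$ and $L<2^{a-1}$, the term of $\zbar$ with least
$Y$-degree is $X^DY^{L-D}$. So the displayed polynomial contains the monomial
$X^{K-1}Y^{L-D+q}Z^{J-Q+4q}$, which is not in the ideal.
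\end{proof}

\section{Construction of vector fields on $P_{(\ell,m)}$}\label{lowsec}

We first show that, in the metastable range, a class as in (\ref{class}) is all
that is needed. We use the theorem that an $n$-manifold with $2k<n$ has $k$
independent vector fields if and only if $e(\lambda\tau)$ vanishes on its product
with $P^{k-1}$. See \cite[\S2]{Cr}, or \cite[Thm 13.3]{Kos} for the equivalent
statement in normal bordism.

\begin{prop}\label{crit}
If $0<2k<n$ and there is a class $c$ as in $(\ref{class})$, then $\spa(M)\ge k$.
\end{prop}
\begin{proof}
Since $P^k/P^0$ is the Thom space of $\lambda$ over $P^{k-1}$, there is an exact
sequence
$$\omega^{-1}(P^k\times M;\lambda F)\overset{\alpha}\to\omega^{-1}(M;F)\to
\omega^0(P^{k-1}\times M;\lambda\tau)\overset{i_!}\to
\omega^0(P^k\times M;\lambda F).$$
Here $i_!e(\lambda\tau)=e(\lambda)e(\lambda\tau)=e(\lambda F)$. The bundle $F$ over
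$P^\ell$ has $m+1\ge k+1$ independent sections, so $\lambda F$ has a nowhere zero
section and $e(\lambda F)=0$. It therefore suffices to prove that the restriction
$\alpha$ is onto.

As $F$ has rank $n+1$ and $w_1(F)=w_1(M)$, the group $\omega^{-1}(M;F)$ is
infinite cyclic. Let $g$ be a generator. Pull $g$ back to $S^k\times M$ and
transfer it to $P^k\times M$. The result restricts to $g+(-1)_*g$, which is $2g$
because $F$ has even rank.

On the other hand, $e((m+1)\xi_\ell)=0$. By the Gysin sequence of $\pi$, we have
$c=\pi_!c'$ for some $c'\in\omega^{-1}(P^k\times M;\lambda F)$. Since
$\cbar\equiv y^\ell$ mod $t$, the class $\alpha(c')$ has nonzero Hurewicz image in
$H^n(M;\bz/2)$. So it is an odd multiple of $g$, and $\alpha$ is onto.
\end{proof}

Let $R$ be the mod $2^q$ Moore spectrum, with $q\ge2$. Let $\delta:R\to S^1$ be
the collapse onto the top cell, and let $\beta:R\to\Sigma R$ be the Bockstein, so
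that $\delta\beta=0$. By \cite{AT} (see also \cite{Oka}), $2^q$ annihilates $R$,
and $R$ has a multiplication with two-sided unit for which $\beta$ is a
derivation. Moreover, for $u$ of even degree,
\begin{equation}\label{comm}
uv-vu=\kappa\cdot\delta u\cdot\delta v,\quad\text{where }\kappa\in\pi_2(R)
\text{ and }2\kappa=0.
\end{equation}
We will not need associativity. A virtual bundle $\theta$ of dimension 0 over $B$
is \emph{orientable mod $2^q$} if some class in $R^0(B;\theta)$ restricts to a
generator over each point. Taking products shows that positive multiples of such a
bundle are again orientable.

To make a multiple of $\xi_k$ stably trivial, the multiple must be exponential in
$k$. The next lemma shows that for orientability mod $2^q$ a quadratic one is
enough. The device of raising two nearby classes to a prime power until they agree
is familiar from \cite{HS}.

\begin{lem}\label{orient}
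Let $\theta$ be a virtual complex bundle of dimension $0$ over a finite simplicial
complex $B$ of dimension $\le2^s$. If $q\ge2$ is a power of $2$, then
$2^{2s+q-2}\theta$ is orientable mod $2^q$.
\end{lem}
\begin{proof}
Since $\theta$ is complex, permutations of copies of $\theta$ are homotopic to the
identity, and can be ignored in products. By (\ref{comm}), the class $\beta u$
commutes with $u$. So for $u$ of degree 0,
\begin{equation}\label{leib}
\beta(u^2)=2u\,\beta u.
\end{equation}
The stable cohomotopy class $\delta(u^2)$ acts on $R$-cohomology as multiplication
by $\beta(u^2)$. As $2\kappa=0$, it follows from (\ref{comm}) and (\ref{leib})
that $u^2$ commutes with every class.

First let $q=2$, and use induction on $s$. For $s=0$, the bundle $\theta$ is
trivial. For $s>0$, put $p=2^{s-1}$ and $\theta'=4^{s-1}\theta$. In the barycentric
subdivision, write $B=U\cup V$, where $U$ is a regular neighborhood of the
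$p$-skeleton and $V$ is the closure of its complement. Then $V$ deformation
retracts to a complex of dimension $<p$, and $C=U\cap V$ has dimension $<2p$.

By induction, $\theta'$ has an orientation $u$ over $U$. The pair $(B,U)$ is
$p$-connected, so $V$ can be deformed into $U$. This carries $u$ to an orientation
$v$ over $V$. On the $(p-1)$-skeleton of $C$, the deformation is homotopic rel ends
to one inside $U$. Hence $u=v+x$ on $C$, with $x$ of skeletal filtration $\ge p$.

A product of two classes of filtration $\ge p$ on $C$ is zero. So $u^2=v^2+x'$,
where
$$x'=vx+xv=2vx+\kappa\cdot\delta x\cdot\delta v.$$
The class $x'$ has filtration $\ge p$, and $2x'=0$. Since $v^2$ commutes with
$x'$, we get $(u^2)^2=(v^2)^2+2v^2x'=(v^2)^2$ on $C$. By Mayer--Vietoris, these
classes glue to an orientation of $4\theta'$ over $B$.

Now let $u$ be an orientation mod $2^q$ of some multiple of $\theta$. By
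(\ref{leib}), squaring $u$ a total of $q$ times gives a class annihilated by
$\beta$. That class lifts to an orientation mod $2^{2q}$. So passing from $q$ to
$2q$ costs a factor $2^q$, and the lemma follows since $2+4+\cdots+q/2=q-2$.
\end{proof}

\begin{thm}\label{lowthm}
Let $d$ be odd with $1\le d\le\ell+1$, and let $a=\nu(N-d)$.
\begin{enumerate}
\item If $k<\rho(N-d)$ and $2k<n$, then $\spa(M)\ge k$.
\item If $d<\ell$, then $\spa(M)\ge2^{\lceil a/2\rceil-d}-\ell-1$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\theta=(N-d)(\lambda\xi-\xi)$. Then
\begin{equation}\label{split}
\Theta+\lambda=d\lambda\xi+(\ell+1-d)\xi+\theta.
\end{equation}

(1) Over $P^k$, the bundle $(N-d)\lambda$ is trivial, and hence so is $\theta$.
Let $c$ be the pushforward of $e(\lambda\,\tau(P^{d-1}))$ along
$P^k\times P^{d-1}\subset P^k\times P^\ell$. By (\ref{split}), it is twisted by
$\Theta$. Since $d-1$ is even, $\cbar\equiv y^\ell$ mod $t$. Now apply Proposition
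\ref{crit}.

(2) We first claim that $2^de(\xi)^{\ell+1-d}=0$ over $P^\ell$. Let
$\sigma\in\omega^0(P^\ell)$ be the transfer of 1 from $S^\ell$. Then
$\sigma e(\xi)=0$, because $\xi$ is trivial over $S^\ell$. Both $2-\sigma$ and
$e(\xi)$ vanish on each of the $\ell+1$ affine charts of $P^\ell$, so any product
of $\ell+1$ of these classes is zero. Since $\ell+1-d>0$, we obtain
$$2^de(\xi)^{\ell+1-d}=(2-\sigma)^de(\xi)^{\ell+1-d}=0.$$

Let $s=\lceil a/2\rceil-d$ and $k=2^s-\ell-1$. We may assume that $k>0$. Note that
$2k<2^a-1\le n$. Let $B=P^{k+1}\times P^\ell$, which has dimension $2^s$, and let
$q$ be the least power of 2 greater than $d$. Since $q\le2d$, we have
$2s+q-2\le a-1$. Lemma \ref{orient}, applied to the complex bundle
$2(\lambda\xi-\xi)$, gives an orientation $v$ of $\theta$ mod $2^q$ over $B$.

By the claim, the class $g_0=e(\lambda\xi)^de(\xi)^{\ell+1-d}$ extends from $S^0$
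to a fiberwise map defined on the mod $2^d$ Moore spectrum. Precompose this with
the reduction from the mod $2^q$ Moore spectrum. The reduction has degree 1 on the
bottom cell and even degree on the top cell, so the extension now has no component
on the top cell in mod 2 cohomology. Composing it with $v$, and using
(\ref{split}), we obtain $g\in\omega^0(B;\Theta+\lambda)$ with
$$\overline g=\overline{g_0}=(t+y)^dy^{\ell+1-d}\equiv ty^\ell\pmod{t^2}.$$

The twisting has dimension $\ell+1$, so $g$ vanishes on $P^0\times P^\ell$. Hence
$g$ is the pushforward of a class $c\in\omega^0(P^k\times P^\ell;\Theta)$. Then
$t\cbar=\overline g$, so $\cbar\equiv y^\ell$ mod $t$, and Proposition \ref{crit}
applies.
\end{proof}

\section{Some numerical results for $\spa(P_{(\ell,m)})$}\label{numsec}

In this section, $j$ is as in Theorem \ref{sqthm}, and $\gd$ denotes geometric
dimension. We begin with exact values. Lam \cite[Thm 1.1]{Lam} proved that if
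$\binom{[N/8]}{[m/8]}$ is odd, then $\gd(N\xi_m)$ is the largest $i\le m$ with
$\binom Ni$ odd. That integer is $N-j$, so in this case $\spa(N\xi_m)=j$.

\begin{cor}\label{exact}
\begin{enumerate}
\item If $j$ is not a power of $2$, and either $j=\ell+2$ or
$\binom{[N/8]}{[m/8]}$ is odd, then $\spa(M)=j-2$.
\item If $j=4$ or $8$, and $n>2j-2$, then $\spa(M)=j-1$.
\end{enumerate}
\end{cor}
\begin{proof}
The upper bounds are Theorem \ref{sqthm}. In (1), the lower bound is Proposition
\ref{easy}. In (2), let $d$ be the remainder of $N$ mod $j$. Then $\binom Nd$ is
odd, so $d\le\ell+1$ by the minimality of $j$. Theorem \ref{lowthm}(1) applies with
$k=j-1$.
\end{proof}

Table \ref{table} lists some of these values. A dash marks a case to which the
corollary need not apply.

\medskip
\noindent\begin{minipage}{\textwidth}
\begin{tab}\label{table}
Values of $\spa(P_{(\ell,m)})$ for $\ell+m\ge15$
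\begin{center}
\begin{tabular}{c|cccccc}
&\multicolumn{6}{c}{$\ell+m+2\pmod{16}$}\\
$\ell$&$5$&$7$&$9$&$11$&$13$&$15$\\ \hline
$2$&$3$&$3$&$7$&$7$&$3$&$3$\\
$4$&--&$4$&$7$&$7$&$7$&$4$\\
$6$&--&--&$7$&$7$&$7$&$7$\\
$8$&--&--&--&$8$&$10$&$8$
\end{tabular}
\end{center}
\end{tab}
\end{minipage}
\medskip

Among the pairs with $m\le x$, the hypothesis of Theorem \ref{MUthm}(1) fails for
a proportion $O(2^{-h}\log x)$, provided $2^h\le x$. So for all but a proportion
$O(1/\log x)$ of them,
$$\ell\le\spa(M)\le\ell+\log^2x.$$
Next we compare the span with the stable span. Let $2^{\phi(\ell)}$ be the order of
$\xi_\ell-1$ in $\widetilde{KO}(P^\ell)$.

\begin{cor}\label{rare}
If $\spa(M)=\ssp(M)$, then
\begin{enumerate}
\item the interval $[m+1,\ell+m+1]$ contains a power of $2$, and
\item either $m<2\ell+20$, or $\ell+m+1$ is a power of $2$ and
$m<2^{\phi(\ell)}$.
\end{enumerate}
The number of exceptional pairs with $m\le x$ and $\spa(M)=\ssp(M)$ is
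$O(x\log^2x)$.
\end{cor}
\begin{proof}
By Proposition \ref{easy}, $\spa(M)\ge m$, and so $j>m$. Write $N=2^a+d$ with
$0<d<2^a$. Then $\binom Nd$ is odd and $d<N/2$, so that $d\le m$. Hence
$d\le\ell+1$, which proves (1).

Suppose that $m\ge2\ell+20$. Then $2^{a-1}>\ell+10$. If $d\ge3$, Theorem
\ref{MUthm}(2) with $q=1$ gives
$$2^a+d-\ell-2=m\le2^{a-1}+d+5,$$
which is false. So $d=1$. If also $m\ge2^{\phi(\ell)}$, then $N\xi_\ell$ is stably
equivalent to $\xi_\ell$. This gives $\ssp(M)=n-1$, contrary to Proposition
\ref{notpull}. Thus (2) holds.

There are $O(x)$ pairs with $m-\ell<8$. If $2^{h+2}\le m-\ell<2^{h+3}$ with
$h\ge1$, then $N+1$ is within $4\log_2N$ of a multiple of $2^h$, by Theorem
\ref{MUthm}(1). This leaves $O(2^h)$ choices of $m-\ell$ and $O(2^{-h}x\log x)$
choices of $N$. Summing over $h$ gives the count.
\end{proof}

Equality does occur infinitely often. For $(\ell,m)=(2^a-4,2^a-3)$ with $a\ge3$,
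Lam's theorem and Proposition \ref{easy} give $\spa(M)\ge2^a-2$. Since
$w_{2^a-5}(M)\ne0$, this is also an upper bound for $\ssp(M)$.

For $\ell=2$, equality holds exactly when $m\le7$. Indeed, Corollary \ref{rare}(1)
leaves only $m=2^a-1$ and $m=2^a-3$. For $a\ge4$, these are excluded by Theorem
\ref{Kthm} and Proposition \ref{notpull}, respectively. For $m=3$ and $7$, both
numbers equal $m$, by Proposition \ref{easy} and the fact that $w_2(M)\ne0$. For
$m=5$, use the fact that on a 7-manifold a 7-plane bundle stably isomorphic to
$\tau$ is isomorphic to $\tau$ \cite[Thm 1.7]{JT}.

For fixed $\ell$, the span depends logarithmically on the power of 2 dividing
$m+1$, but polynomially on the powers of 2 dividing the next few integers.

\begin{cor}\label{growth}
Let $a$ be the largest value of $\nu(i)$ for $m+3\le i\le m+\ell+1$. Then
\begin{align*}
\spa(M)&\ge\max\bigl(\ell,\ \rho(m+1)-1,\
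2^{\lceil a/2\rceil-\ell+1}-\ell-1\bigr),\\
\spa(M)&\le\ell+\max\bigl(2\nu(m+1)+1,\ 2^a\bigr).
\end{align*}
\end{cor}
\begin{proof}
The lower bound follows from Proposition \ref{easy} and Theorem \ref{lowthm}(2).
If $\binom N{\ell+1}$ is odd, the upper bound is Theorem \ref{Kthm}. Otherwise, let
$d$ be the largest integer $\le\ell+1$ with $\binom Nd$ odd. Then $d$ is odd and
$d\le\ell-1$, so $\nu(N-d)\le a$. By Lucas's theorem, $j\le d+2^{\nu(N-d)}$, and
Theorem \ref{sqthm} applies.
\end{proof}

In Corollary \ref{exact}(1), the span equals $\spa(N\xi_m)-2$. One might hope that
this formula, or (\ref{davis}), is always nearly correct. It is not.

\begin{cor}\label{example}
Let $\ell=2$ and $N=b2^a+1$, with $b\ge3$ odd and $a\ge4$. Then
$$2^{\lceil a/2\rceil-1}-3\le\spa(M)\le2^a-1,$$
whereas $\spa(N\xi_\ell)-2=b2^a-2$ and $\spa(N\xi_m)\le8a$.
\end{cor}
\begin{proof}
The bounds on $\spa(M)$ come from Theorem \ref{lowthm}(2) with $d=1$, and Theorem
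\ref{sqthm} with $j=2^a$. The bundle $N\xi_2$ is stably equivalent to $\xi_2$,
which gives its span.

Davis \cite{Annals} proved that $\gd(2p\xi_{2k})\ge2k-6s$ if
$\nu\binom{p+s}{k-s}=s$. Take
$$2p=N+1,\qquad i=\lceil\log_2(a+1)\rceil,\qquad s=a-1-i,\qquad k=p-1-2^i+s.$$
Adding $k-s=b2^{a-1}-2^i$ and $2^i+s+1$ in base 2 produces exactly $s$ carries, so
the condition holds. Also $2k\le m$. Therefore
$$\spa(N\xi_m)\le\spa(2p\xi_{2k})\le2+2^{i+1}+4s\le8a.\qedhere$$
\end{proof}

Two questions about the exceptional spaces remain. We have not decided whether span
equals stable span for every pair in the sparse set left by Corollary \ref{rare}.
Nor do we know the exact span in general; in Corollary \ref{example}, even its order
of growth is known only to lie between $2^{a/2}$ and $2^a$.

\begin{thebibliography}{99}
\bibitem{AT} S. Araki and H. Toda, \emph{Multiplicative structures in mod $q$
cohomology theories I, II}, Osaka J. Math. 2 (1965), 71--115, and 3 (1966),
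81--120.
\bibitem{Ast} L. Astey, \emph{Geometric dimension of bundles over real projective
spaces}, Quart. J. Math. Oxford 31 (1980), 139--155.
\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Bott periodicity and the
parallelizability of the spheres}, Proc. Cambridge Philos. Soc. 57 (1961),
223--226.
\bibitem{BKZ} Y. Byun, J. Korba\v s, and P. Zvengrowski, \emph{Vector fields on
projective Stiefel manifolds and the Browder--Dupont invariant}, arXiv:2011.10761.
\bibitem{Cr} M. C. Crabb, \emph{$\bz/2$-homotopy theory}, London Math. Soc.
Lecture Note Ser. 44, Cambridge Univ. Press, 1980.
\bibitem{thesis} D. M. Davis, \emph{Generalized homology and the generalized vector
field problem}, Quart. J. Math. Oxford 25 (1974), 169--193.
\bibitem{Annals} D. M. Davis, \emph{A strong nonimmersion theorem for real
projective spaces}, Ann. of Math. 120 (1984), 517--528.
\bibitem{Dav} D. M. Davis, \emph{Projective product spaces}, J. Topol. 3 (2010),
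265--279; arXiv:0908.0525.
\bibitem{Dickson} D. M. Davis, \emph{$BP$-homology of elementary abelian
$2$-groups: $BP$-module structure}, arXiv:1711.10509.
\bibitem{Dr} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR Sbornik 23 (1974),
561--592.
\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy
theory II}, Ann. of Math. 148 (1998), 1--49.
\bibitem{JT} I. M. James and E. Thomas, \emph{An approach to the enumeration
problem for non-stable vector bundles}, J. Math. Mech. 14 (1965), 485--506.
\bibitem{Kos} U. Koschorke, \emph{Vector fields and other vector bundle
morphisms---a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.
\bibitem{Lam} K. Y. Lam, \emph{Sectioning vector bundles over real projective
spaces}, Quart. J. Math. Oxford 23 (1972), 97--106.
\bibitem{Oka} S. Oka, \emph{Ring spectra with few cells}, Japan. J. Math. 10
(1984), 81--100.
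\bibitem{SZ} S. Sarkar and P. Zvengrowski, \emph{On generalized projective product
spaces and Dold manifolds}, arXiv:2010.11495.
\bibitem{St} E. B. Staples, \emph{A short and elementary proof that a product of
spheres is parallelizable if one of them is odd}, Proc. Amer. Math. Soc. 18 (1967),
570--571.
\end{thebibliography}
\end{document}
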